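# Globally Optimum Power Control and Sum-Rate for the Distributed Cognitive Uplink

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a cognitive uplink in which $N$ secondary users share a collision channel and each knows only its own channel gains. Nekouei, Inaltekin and Dey found the leading term of the sum-rate for large $N$ when all users follow one policy. We optimize over unequal and randomized policies, for every $N$ and all power and interference budgets. Under a regularity condition on the fading, every optimum is a threshold water-filling policy in which at least $N-1$ users act identically. For all class-$\mathcal C$ fading, the optimum sum-rate lies between $M$ and $M+C/M$ whenever $M=\max\{\Lambda(1),\Lambda(N)/e\}$ is positive. Here $\Lambda$ is an explicit quantile average, $C$ depends only on the fading, and the order of the error is best possible. The two terms describe two regimes: one user holds the channel, or all users contend. We locate the transition and show that, for smooth fading, a common policy is exactly optimum beyond it. Finally, for fading with arbitrary tails and finite logarithmic means, we determine the sum-rate up to a vanishing error and characterize when distributed operation costs exactly the factor $1/e$.

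## I. Introduction

### A. Background and Motivation

Secondary users (SUs) in a cognitive uplink must limit the interference they cause at a primary base-station (PBS). A central scheduler can do this while exploiting multiuser diversity, but it needs every channel gain in every fading block. In a distributed uplink, each SU chooses its power from its own gains, and simultaneous transmissions collide.

Nekouei, Inaltekin and Dey [1] analyzed distributed total power and interference limited (DTPIL) networks and distributed interference limited (DIL) networks. They obtained the scaling laws $\frac1{en_h}\log\log N$ and $\frac1{e\gamma_g}\log N$, respectively, where $n_h$ and $\gamma_g$ are fading parameters. They interpreted $1/e$ as the cost of distributed operation.

Their optimization requires all SUs to use the same policy. The problem is not convex, so this restriction can lose rate. For example, giving the channel to one SU removes all collisions. Two questions therefore remain: (i) what is the optimum among all distributed policies, and (ii) what is its sum-rate as a joint function of $N$ and the budgets?

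### B. Contributions

Our first contribution is the structure of the global optimum for every $N$ (Theorem 1). Our second is a sum-rate formula whose error is uniform in $N$ and both budgets, together with a description of the policies that attain it (Theorems 2 and 3). The formula gives the constant terms in the laws of [1] and the network size at which those laws begin to apply (Theorems 4 and 5). Theorem 6 removes the tail assumptions. Table I summarizes the comparison.

**Table I. Main results**

| | In [1], [2] | Here |
|---|---|---|
| Policies | Common to all SUs | Unequal and randomized |
| Optimality of a common policy | Imposed as a constraint | Proved above a critical size, disproved below it |
| Range of the rate formula | Fixed budgets, $N\to\infty$ | Uniform in $N$ and the budgets |
| Error | $o(\log\log N)$ or $o(\log N)$ | $O(1/M)$, which is sharp |
| Factor $1/e$ | Class $\mathcal C$ is sufficient | Necessary and sufficient condition |

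### C. A Note on Notation and Organization

Logarithms are natural, and $x^+=\max\{x,0\}$. Fading models are named after the channel magnitude, as in [1]. Policies that agree almost surely are identified.

Section II reviews earlier work and Section III sets up the model. Section IV states the results, Section V evaluates an example, and Section VI concludes. The proofs are in the appendices.

## II. Related Work

Zhang, Cui and Liang [3] derived the optimum centralized policy for the cognitive uplink. Its scaling under class-$\mathcal C$ fading is given in [4]. The closest works to ours are [1] and its conference version [2], which establish threshold water-filling for a common policy with a prescribed transmission probability. Lemma 1 below extends their Lagrangian calculation to unequal probabilities. The new task is the non-convex optimization over those probabilities.

The factor $1/e$ for channel-aware ALOHA is due to Qin and Berry [5]. Yu and Giannakis [6] proved the optimality of binary scheduling for homogeneous users. Menache and Shimkin [7] found water-filling best responses for selfish users. Mathar and Žilinskas [8] optimized unequal access probabilities without fading.

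Samarasinghe, Inaltekin and Evans [9] showed that equal feedback thresholds can be suboptimal in opportunistic beamforming at high signal-to-noise ratio. Sanjari et al. [10] proved asymptotic optimality of identical policies in large team problems. These papers do not solve the joint access and power problem considered here.

We use three classical ideas: Danskin's envelope argument [11], Ibragimov's theorem that convolution with a log-concave function preserves unimodality [12], and the observation that a maximizer of a separable sum with fixed total cannot have two variables in a strictly convex region. We prove the versions we need.

## III. System Model

There are $N\ge2$ SUs. SU $i$ has direct power gain $h_i$ and interference power gain $g_i$ to the PBS. The pairs $(h_i,g_i)$ are independent copies of $(h,g)$. Throughout, $h$ and $g$ are positive and independent, their distribution functions $F_h,F_g$ are continuous, $F_h$ is strictly increasing on $(0,\infty)$, and $W=|\log h|+|\log g|$ has finite mean.

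A *policy* assigns to SU $i$ a power $P_i\ge0$ that depends on $(h_i,g_i)$ and on private randomness. It is *symmetric* if all SUs use the same rule. Put
$$p_i=\Pr\{P_i>0\},\quad \pi_i=\prod_{j\ne i}(1-p_j),\quad \Pi=\prod_j(1-p_j),\quad r_i=\mathsf E\log(1+h_iP_i).$$
A transmission succeeds only when no other SU transmits. The optimum sum-rate is therefore
$$R^\star=\sup\Big\{\sum_i\pi_ir_i:\ \sum_i\mathsf EP_i\le\bar P,\ \ \sum_i\mathsf E[g_iP_i]\le\bar Q\Big\}.\tag{1}$$
Here $0<\bar Q<\infty$. DTPIL networks have $0<\bar P<\infty$, and DIL networks have $\bar P=\infty$.

**Definition 1.** The fading is

- *moderate* if $\mathsf EW^2<\infty$ and, for some $K>1$, both $Y=h$ and $Y=1/g$ satisfy $\Pr\{Y>Kx\}\le\frac12\Pr\{Y>x\}$ for all large $x$;
- *smooth* if $\log h$ has a positive Lipschitz density;
- *regular* if it is smooth, the density $f_h$ of $h$ makes $x^{1-b}f_h(x)$ unimodal or monotone for each $b\in(0,\frac12)$, and $\Pr\{g>x\}$ is log-concave in $x$. In DIL networks it suffices that $\Pr\{g>e^x\}$ be log-concave.

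Class-$\mathcal C$ fading [1] satisfies our standing assumptions. The only further properties of it that we use are that, for $Y\in\{h,g\}$ and positive constants $\beta_Y,n_Y,\eta_Y,\gamma_Y$,
$$-\log(1-F_Y(x))\sim\beta_Yx^{n_Y}\ \ (x\to\infty),\qquad F_Y(x)\sim\eta_Yx^{\gamma_Y}\ \ (x\downarrow0).\tag{2}$$
In particular, class-$\mathcal C$ fading is moderate.

Every combination of Rayleigh, Rician, Nakagami, Weibull and log-normal fading is moderate and smooth, and is regular in DIL networks. For regularity, note that in each model the power gain or its logarithm has a log-concave density. In the Rician case this holds because $I_0(\sqrt x)$ is a product of positive linear factors. In DTPIL networks, these combinations are regular when the interference link is Rayleigh, Rician, Nakagami with $m\ge1$, or Weibull with $c\ge2$.

A *price* is a nonzero pair $\nu=(\lambda,\mu)\ge0$, with $\lambda=0$ in DIL networks. Write $|\nu|=\lambda\bar P+\mu\bar Q$, where $0\cdot\infty=0$, and
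$$Z_\nu=\log\frac h{\lambda+\mu g},\qquad F_\nu(z)=\Pr\{Z_\nu\le z\},\qquad q_\nu(u)=F_\nu^{-1}(1-u).$$
The copy of $Z_\nu$ at SU $i$ is $Z_{\nu,i}$. For real $x\ge1$, define
$$\Lambda(x)=\min_{|\nu|=1}\ x\int_0^{1/x}q_\nu(u)\,du,\qquad M=\max\Big\{\Lambda(1),\frac{\Lambda(N)}e\Big\}.\tag{3}$$
Thus $\Lambda(x)$ averages the logarithmic channel state over its best fraction $1/x$. It is nondecreasing in $x$. Multiplying both budgets by $s$ adds $\log s$ to it.

## IV. The Globally Optimum Policy and Its Throughput

### A. Optimum Power Control for Any Number of Users

Let $G(x)=x-1+e^{-x}$ for $x\ge0$, and $G(x)=0$ otherwise. For $\mathbf p\in[0,1]^N$, with $\pi_i$ computed from $\mathbf p$, put
$$\Delta(\mathbf p,\nu)=|\nu|+\sum_i\pi_i\int_0^{p_i}G\big(q_\nu(u)+\log\pi_i\big)\,du.$$
Terms with $\pi_i=0$ are zero.

**Theorem 1.** Let $N\ge2$ and the budgets be arbitrary.

(a) An optimum of (1) exists. Every optimum has $0<p_i<1$ for all $i$ and is of the form
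$$P_i=\Big(\frac{\pi_i}{\lambda+\mu g_i}-\frac1{h_i}\Big)\mathbf 1\{Z_{\nu,i}>z_i\},\qquad z_i=q_\nu(p_i)\ge-\log\pi_i,$$
for one price $\nu$. All thresholds $z_i$ solve $\Psi(z)=R^\star/\Pi$, where
$$\Psi(z)=G(\sigma(z))+\frac{\mathsf E[(\sigma(z)+Z_\nu-z)^+;\,Z_\nu>z]}{F_\nu(z)},\qquad\sigma(z)=z+\log\frac\Pi{F_\nu(z)}.$$

(b) If the fading is regular, every optimum satisfies $z_1\le z_2=\dots=z_N$ after relabeling. Consequently,
$$R^\star=\max_{p_1\ge p_2=\dots=p_N}\ \inf_\nu\ \Delta(\mathbf p,\nu).$$

*Proof:* See Appendix A.

Under regular fading, the functional problem (1) thus reduces to four scalars, whatever the value of $N$. At most one SU differs from the others. That SU has a lower threshold and a higher water level.

### B. The Optimum Sum-Rate and the Two Regimes

The next theorem is our main result on throughput.

**Theorem 2.** For moderate fading there is a constant $C$, depending only on $F_h$ and $F_g$, such that
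$$M\le R^\star\le M+\frac CM$$
for all $N\ge2$ and all budgets with $M>0$. The order of the error is best possible: when $M=\Lambda(N)/e\to\infty$, we have $R^\star\ge M+(1+o(1))/(2e^2M)$.

*Proof:* See Appendix B.

Call a policy *leader-type* if some $p_i>\frac12$, and *shared* otherwise.

**Theorem 3.** For moderate fading there are constants $C$ and $M_0$, depending only on $F_h$ and $F_g$, such that the following hold whenever $M\ge M_0$.

(a) If an optimum is shared, then $R^\star\le\Lambda(N)/e+C/M$, $|\sum_ip_i-1|\le C/M$, and $\max_ip_i\le2e^{-M/C}$.

(b) If an optimum is leader-type, with $p_1>\frac12$, then $R^\star\le\Lambda(1)+C/M$. Moreover, $1-p_1$ and $\sum_{i\ge2}p_i$ are at most $C/M^2$, and $\sum_{i\ge2}\pi_ir_i\le C/M$.

(c) If the fading is also smooth, there is at most one shared optimum, and it is symmetric.

*Proof:* See Appendix B.

Since $R^\star\ge M$, the larger term in (3) determines the type of every optimum once the two terms differ by more than $C/M$. Intermediate arrangements, such as contention within a small group, are never optimum when $M$ is large. For smooth class-$\mathcal C$ fading and fixed budgets, the optimum is unique and exactly symmetric for all large $N$.

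The extra hypotheses in Theorems 1(b) and 3(c) cannot be dropped.

**Proposition 1.** (a) There is a DIL network with $N=5$ and smooth class-$\mathcal C$ fading in which no optimum has four equal transmission probabilities.

(b) There are class-$\mathcal C$ fading laws and fixed DTPIL budgets such that, for infinitely many $N$, no optimum is symmetric.

*Proof:* See Appendix E.

### C. Throughput in DTPIL Networks

**Theorem 4.** For class-$\mathcal C$ fading and fixed finite budgets, as $N\to\infty$,
$$R^\star=\frac1{en_h}\log\frac{\log N}{\beta_h}+\frac1e\log\bar P+o(1).\tag{4}$$
Now fix $\bar Q/\bar P$, so that $\kappa=\Lambda(1)-\log\bar P$ is constant, and put
$$\ell_c=\beta_h\exp(en_h\kappa)\,\bar P^{(e-1)n_h}.$$
For each $\epsilon\in(0,1)$ and all large $\bar P$, every optimum is leader-type if $\log N\le(1-\epsilon)\ell_c$, and shared if $\log N\ge(1+\epsilon)\ell_c$.

*Proof:* See Appendix C.

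At high power, the double-logarithmic law therefore applies only once $N$ is exponential in a power of $\bar P$.

### D. Throughput in DIL Networks

**Theorem 5.** For class-$\mathcal C$ fading, $\bar P=\infty$ and fixed $\bar Q$, as $N\to\infty$,
$$R^\star=\frac1{e\gamma_g}\log\big(e\,\eta_g\,\mathsf E[h^{\gamma_g}]\,N\big)+\frac1e\log\bar Q+o(1).\tag{5}$$
For each sufficiently large $\bar Q$ there is an integer $N_c$ such that every optimum is leader-type for $2\le N<N_c$ and shared for $N>N_c$. As $\bar Q\to\infty$,
$$N_c\sim\frac{\exp\big(e\gamma_g\,\mathsf E\log(h/g)\big)}{e\,\eta_g\,\mathsf E[h^{\gamma_g}]}\ \bar Q^{(e-1)\gamma_g}.\tag{6}$$

*Proof:* See Appendix C.

The terms $\frac1e\log\bar P$ and $\frac1e\log\bar Q$ were isolated in [1], where the remaining part was determined up to a factor $1+o(1)$. Appendix C also shows that (4) and (5) are unchanged if the SUs may time-share between policies using a common clock.

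### E. Throughput under Arbitrary Fading

Let $R^{\rm cen}$ be the optimum sum-rate, under the same budgets, of a scheduler that sees all gains and activates at most one SU per block.

**Theorem 6.** Under the standing assumptions alone, for fixed budgets and $N\to\infty$,
$$R^\star=\sup_{0<a\le1}ae^{-a}\big[\Lambda(N/a)-\log a\big]+o(1),$$
and symmetric policies come within $o(1)$ of $R^\star$. Moreover, $R^\star/R^{\rm cen}\to1/e$ if and only if $\Lambda(2N)/\Lambda(N)\to1$.

*Proof:* See Appendix D.

## V. Numerical Results

Consider a DIL network with unit-mean Rayleigh fading on both links. Then $\Pr\{h/g>y\}=1/(1+y)$, so
$$\Lambda(1)=\log\bar Q,\qquad\Lambda(N)=\log(N\bar Q)+(N-1)\log\frac N{N-1}.$$
Put $z=\log((N-1)\bar Q)$, $\theta=G(z)$ and $d=1+\Lambda(N)-z$. When $z>0$, Lemma 5 with $t=1$ and the arithmetic-geometric mean inequality bound the rate of every symmetric policy by
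$$\max_{0\le a\le N}\Big(1-\frac aN\Big)^{N-1}(\theta a+d)\le\theta\Big(1+\frac d{N\theta}\Big)^N\Big(1-\frac1N\Big)^{N-1}.$$
Table II evaluates these closed forms.

**Table II. Bounds in nats for $\bar Q=30$ dB**

| $N$ | $R^\star$ is at least | Symmetric policies achieve at most |
|---|---|---|
| $10$ | 6.90 | 4.04 |
| $10^3$ | 6.90 | 5.52 |
| $10^5$ | 7.14 | 7.19 |

With ten SUs, imposing symmetry loses more than 40% of the sum-rate. Formula (6) becomes $N_c\sim\bar Q^{e-1}/e$, whose right side is about $5\times10^4$ at 30 dB.

## VI. Conclusions

We have determined the optimum sum-rate of the distributed cognitive uplink to within $O(1/M)$, uniformly in the number of SUs and the budgets, with no symmetry restriction. Under regular fading, an optimum treats at most one SU differently from the rest. At high rates, either one SU holds the channel or the SUs share it, and the factor $1/e$ belongs to the second regime.

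We have not computed the constants $C$ and $M_0$. That the regime changes exactly once as $N$ grows is proved only for DIL networks with large $\bar Q$.

## Appendix A. Proof of Theorem 1

We use the relations $x-1\le G(x)\le x^+$, $0\le G'\le1$ and $G+G'=x^+$, together with
$$\max_{y\ge0}\big[\pi\log(1+e^Zy)-y\big]=\pi G(Z+\log\pi).\tag{7}$$
The unique maximizer in (7) is $y=(\pi-e^{-Z})^+$.

Each $F_\nu$ is continuous and strictly increasing on $\mathbb R$, and $|Z_\nu+\log(\lambda+\mu)|\le W$. Hence $q_\nu(u)$ is jointly continuous and, locally in $\nu$, dominated by an integrable function of $u$. It follows that $\Delta$ is continuous and that the minimum in (3) exists.

Let $J(\mathbf p)$ be the supremum of $\sum_i\pi_i(\mathbf p)r_i$ over feasible policies with $\Pr\{P_i>0\}\le p_i$. The true sum-rate of such a policy is at least this weighted sum. Thus $R^\star=\sup_{\mathbf p}J(\mathbf p)$.

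**Lemma 1.** If $\sum_i\pi_ip_i>0$, then $\Delta(\mathbf p,\cdot)$ has a unique minimizer $\nu$, which depends continuously on $\mathbf p$. The minimum equals $J(\mathbf p)$, and the only policy attaining $J(\mathbf p)$ is
$$P_i^\nu=\Big(\frac{\pi_i}{\lambda+\mu g_i}-\frac1{h_i}\Big)^+\mathbf 1\{Z_{\nu,i}>q_\nu(p_i)\}.$$

*Proof:* For any price, consider the Lagrangian
$$|\nu|+\sum_i\big(\pi_ir_i-\mathsf E[(\lambda+\mu g_i)P_i]\big)$$
under the constraints $\Pr\{P_i>0\}\le p_i$. By (7), its maximum is $\Delta(\mathbf p,\nu)$. Its only maximizer is $P^\nu$, because $G$ is strictly increasing on $[0,\infty)$ and $Z_\nu$ has no atoms. In particular, $J\le\Delta$.

We have $\Delta\to\infty$ as $|\nu|\to\infty$. Since $G(x)\ge x-1$, the same holds as $|\nu|\to0$. Both limits are locally uniform in $\mathbf p$, so a minimizer $\nu$ exists.

For a nearby price $\nu'$, evaluating both Lagrangians at $P^{\nu'}$ gives
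$$0\le\Delta(\mathbf p,\nu')-\Delta(\mathbf p,\nu)\le(\lambda'-\lambda)\Big(\bar P-\sum_i\mathsf EP_i^{\nu'}\Big)+(\mu'-\mu)\Big(\bar Q-\sum_i\mathsf E[g_iP_i^{\nu'}]\Big),$$
where terms with zero coefficient are omitted. Also, $P^{\nu'}\to P^\nu$ almost surely as $\nu'\to\nu$.

Increase one coordinate of $\nu$ and let the increment tend to zero. Fatou's lemma shows that $P^\nu$ satisfies the corresponding budget. Next take $\nu'=(1-\epsilon)\nu$. Bounded convergence gives $\sum_i\mathsf E[(\lambda+\mu g_i)P_i^\nu]\ge|\nu|$, and feasibility forces equality. Hence $P^\nu$ attains $J=\Delta$. Any policy attaining $J$ maximizes the Lagrangian, so it equals $P^\nu$.

Two minimizing prices give the same nonzero policy. Their values of $\lambda+\mu g$ then agree with positive probability. Since $g$ has no atoms, the prices coincide. Continuity in $\mathbf p$ follows from uniqueness and the locally uniform limits above. ∎

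*Proof of Theorem 1(a):* The identity $J=\inf_\nu\Delta$ also holds when $\sum_i\pi_ip_i=0$, as both sides vanish. So $J$ is upper semicontinuous and attains its maximum, which is positive. Lemma 1 supplies an optimum policy.

Take any optimum, and let $\mathbf p$ be its actual transmission probabilities. It attains $J(\mathbf p)$, so it equals $P^\nu$. Since $P_i^\nu=0$ on $\{Z_{\nu,i}\le-\log\pi_i\}$, we get $p_i<1$ and $q_\nu(p_i)\ge-\log\pi_i$.

For $\mathbf p'$ near $\mathbf p$, with minimizing price $\nu'$,
$$\Delta(\mathbf p',\nu')=J(\mathbf p')\le J(\mathbf p)\le\Delta(\mathbf p,\nu'),\qquad\nu'\to\nu\ \text{ as }\ \mathbf p'\to\mathbf p.\tag{8}$$
In the coordinates $t_i=-\log(1-p_i)$,
$$\frac{\partial\Delta}{\partial t_i}=\Pi\,G\big(q_\nu(p_i)+\log\pi_i\big)-\sum_{j\ne i}\pi_j\int_0^{p_j}\big(q_\nu(u)+\log\pi_j\big)^+du.$$
This derivative is jointly continuous for $t_i>0$. It tends to $+\infty$ as $t_i\downarrow0$, locally uniformly in the price. By (8) and the mean value theorem, $p_i>0$ and the derivative vanishes at the optimum. That is,
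$$\Pi\,G(\sigma(z_i))+\pi_ir_i=R^\star,\tag{9}$$
which is the equation $\Psi(z_i)=R^\star/\Pi$. ∎

Now assume smooth fading. Then $F=F_\nu$ has a positive density $f$, jointly continuous in $(z,\nu)$ and Lipschitz in $z$ with the same constant as the density of $\log h$. Put $\rho=f/F$ and $T(z)=\mathsf E(Z_\nu-z)^+$. Note that $\sigma'=1-\rho$ and $T'=F-1$.

**Lemma 2.** If $\Psi'(z)\ge0$, then $\sigma(z)>0$ and $\rho(z)<\frac12$. In an optimum, two SUs cannot share a threshold at which $\Psi'<0$.

*Proof:* Where $\sigma\ge0$, we have $\Psi=(\sigma+T)/F-1+e^{-\sigma}$, so
$$F\Psi'=F(1-\rho)(1-e^{-\sigma})-\rho(1-F+\sigma+T).\tag{10}$$
Where $\sigma\le0$, we have $\Psi=T(z-\sigma)/F$, so
$$F\Psi'=-\rho\,[1-F(z-\sigma)+T(z-\sigma)]<0.$$
The formulas agree at $\sigma=0$. Thus $\Psi'$ exists and is jointly continuous in $(z,\nu)$. If $\Psi'\ge0$, then $\sigma>0$, and (10) with $\sigma>1-e^{-\sigma}$ gives $1-\rho>\rho$.

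For the second claim, hold $\Pi$ fixed. The contribution of one SU to $\Delta$ is
$$\psi_\nu(t)=\Pi e^t\int_0^{1-e^{-t}}G\big(q_\nu(u)+t+\log\Pi\big)\,du.$$
Its derivative is $\Pi\Psi(z)$, where $F_\nu(z)=e^{-t}$, and $z$ decreases with $t$.

Suppose that two SUs share $t$ and that $\Psi'(z)<0$. Then $\psi_{\nu'}$ is strictly convex on a fixed neighborhood of $t$ for all $\nu'$ near $\nu$. Replace their coordinates by $t+\epsilon$ and $t-\epsilon$. This preserves $\Pi$ and all other contributions, and it strictly increases $\Delta(\cdot,\nu')$. For small $\epsilon$, this contradicts (8). ∎

**Lemma 3.** Under regular fading, if $\rho(z_0)<\frac12$, then $\rho$ is nonincreasing on $[z_0,\infty)$.

*Proof:* We adapt Ibragimov's theorem [12]. Write $Z_\nu=U+V$, with $U=\log h$ and $V=-\log(\lambda+\mu g)$. The function
$$F_V(v)=\Pr\{g\ge(e^{-v}-\lambda)/\mu\}$$
is log-concave, because a nonincreasing concave function of a convex function is concave. In DIL networks its log-concavity is the assumption itself. If $\mu=0$, then $F_V$ is the indicator of a half-line.

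For $b\in(0,\frac12)$, write $e^{-bz}F(z)=(k*w)(z)$. Here $k(u)=e^{-bu}f_U(u)$ is unimodal or monotone, and $w(v)=e^{-bv}F_V(v)$ is log-concave. For $\delta>0$, put $D(u)=k(u+\delta)-k(u)$. We claim that
$$(D*w)(z)<0\quad\Longrightarrow\quad(D*w)(z')\le0\ \text{ for all }z'>z.$$

This is immediate if $D$ has one sign. Otherwise there is $u_1$ with $D\ge0$ to its left and $D\le0$ to its right. The hypothesis and the monotonicity of $F_V$ force $w(z-u_1)>0$. Log-concavity then gives
$$D(u)\,w(z'-u)\le\frac{w(z'-u_1)}{w(z-u_1)}\,D(u)\,w(z-u)$$
for all $u$. Integration proves the claim.

Letting $\delta\downarrow0$ shows that $\rho(z)<b$ implies $\rho(z')\le b$ for all $z'>z$. Finally, let $b\downarrow\rho(z)$. ∎

*Proof of Theorem 1(b):* Suppose $\Psi'(z_0)\ge0$. By Lemmas 2 and 3, $\rho$ is nonincreasing and below $\frac12$ on $[z_0,\infty)$, so $\sigma>0$ there. The right side of (10) is locally Lipschitz, and almost everywhere on this half-line
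$$(F\Psi')'=-\rho'\big[F(1-e^{-\sigma})+1-F+\sigma+T\big]+F(1-\rho)(1-2\rho)e^{-\sigma}+\rho^2>0.$$
Hence $\Psi'>0$ on $(z_0,\infty)$.

So $\Psi$ first decreases strictly and then increases strictly, with either part possibly absent. The thresholds take at most two values. If they take two, then $\Psi'<0$ at the smaller, and by Lemma 2 only one SU uses it. ∎

## Appendix B. Proofs of Theorems 2 and 3

The first two lemmas need only the standing assumptions.

**Lemma 4.** Let $1\le k\le N$, and let $0<a<k$ or $a=k=1$. There is a feasible policy common to $k$ SUs, with the others silent, such that $p_i\le a/k$ and
$$\sum_ir_i\ge a[\Lambda(k/a)-\log a].$$

*Proof:* Apply Lemma 1 with $k$ coordinates equal to $a/k$ and the rest zero. Put $\pi=(1-a/k)^{k-1}$ and $t=|\nu|$. Since $G(x)\ge x-1$,
$$\Delta\ge t+\pi a\big[\Lambda(k/a)+\log(\pi/t)-1\big]\ge\pi a\big[\Lambda(k/a)-\log a\big].$$
The last step minimizes over $t$. ∎

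Taking $k=a=1$ gives $R^\star\ge\Lambda(1)$. For $0<a\le1$ we have $(1-a/N)^{N-1}\ge e^{-a}$, so symmetric policies give
$$R^\star\ge ae^{-a}[\Lambda(N/a)-\log a].\tag{11}$$
Thus $R^\star\ge M$. With $a=1-1/\Lambda(N)$ and $\Lambda(N/a)\ge\Lambda(N)$, (11) yields
$$eR^\star\ge\Lambda(N)+\frac1{2\Lambda(N)}-O(\Lambda(N)^{-2}).$$
This is the sharpness claim of Theorem 2.

**Lemma 5.** Let $0<t\le1$, let $\nu$ attain $\Lambda(N/t)$, and put $z=q_\nu(t/N)$. For any feasible powers, even centralized ones, and any set $I$ of SUs with $a=\sum_{i\in I}p_i$,
$$\sum_{i\in I}r_i\le a\,G(z-\log t)+t\,[1+\Lambda(N/t)-z].$$

*Proof:* Put $y_i=(\lambda+\mu g_i)P_i$, so that $\sum_i\mathsf Ey_i\le1$. By (7) and $0\le G'\le1$,
$$\log(1+h_iP_i)\le ty_i+G(z-\log t)\mathbf 1\{P_i>0\}+(Z_{\nu,i}-z)^+.$$
Sum the expectations, and use $N\mathsf E(Z_\nu-z)^+=t[\Lambda(N/t)-z]$. ∎

We need two more general facts. For $|\nu|=1$, the bound $\log(1+e^Zy)\le Z^++\log(1+y)$ and Jensen's inequality give
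$$r_i/p_i\le\mathsf E[Z_{\nu,i}^+\mid P_i>0]+\log(1+1/p_i).\tag{12}$$
Next, partition the SUs into sets $I$ and $H$. Let $\Pi_I,\Pi_H$ be the probabilities that each set is silent, and let $R_I,R_H$ be their sum-rates when each set is alone. Let $s$ be the probability that exactly one SU of $H$ transmits. The sum-rate $R$ satisfies
$$R=\Pi_IR_H+\Pi_HR_I,\qquad R_H\le s\max_{i\in H}(r_i/p_i),\qquad s\le1-\Pi_H.\tag{13}$$

For the rest of this appendix the fading is moderate, and all constants depend only on $F_h$ and $F_g$.

**Lemma 6.** For every price, $\mathsf E[Z_\nu-z\mid Z_\nu>z]\le C$ whenever $F_\nu(z)\ge\frac12$. Also, $\xi=Z_\nu-\mathsf EZ_\nu$ satisfies $\mathsf E\xi^2\le C$, and $\mathsf E[\xi^+\mid S]\le C\log(2/\Pr S)$ for every event $S$ of positive probability.

*Proof:* The claims are invariant under scaling of $\nu$, so assume $\lambda+\mu=1$. Then $|Z_\nu|\le W$, which bounds $\mathsf EZ_\nu$ and $\mathsf E\xi^2$.

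Write $Z_\nu=U+V$ as before, and let $k=2\log K$. If $\mu>0$, then $\{V>v\}=\{g<x(v)\}$, where $x(v)=(e^{-v}-\lambda)/\mu$. For $v\ge0$ we have $x(v)\le e^{-v}$ and $x(v+k)\le e^{-k}x(v)$. So there is $v_0\ge0$, independent of $\nu$, such that
$$\Pr\{U>v+k\}\le\tfrac14\Pr\{U>v\},\qquad\Pr\{V>v+k\}\le\tfrac14\Pr\{V>v\}\qquad(v\ge v_0).$$
The second inequality is trivial if $\mu=0$.

For $z\ge z_0=2v_0+k$, the event $U+V>z+k$ forces $\max\{U,V\}>v_0+k$. Conditioning on $V$ gives
$$\Pr\{U>k+\max(v_0,z-V)\}\le\tfrac14\Pr\{U+V>z\},$$
and the same holds with $U$ and $V$ exchanged. Hence
$$\Pr\{Z_\nu>z+k\}\le\tfrac12\Pr\{Z_\nu>z\}\qquad(z\ge z_0).$$

The mean excess is therefore at most $2k$ for $z\ge z_0$, and at most $z_0-z+2k$ for $z<z_0$. If $F_\nu(z)\ge\frac12$, Markov's inequality gives $z\ge-2\mathsf EW$. This proves the first claim.

The same tail bound gives $\mathsf Ee^{\xi^+/C}\le C$ for a large enough $C$. Jensen's inequality conditional on $S$ proves the last claim. ∎

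*Proof of the upper bound and of Theorem 3(a), (b):* Fix an optimum and let $M$ be large. All limits below are as $M\to\infty$, uniformly in $N$ and the budgets. Write $L=\Lambda(1)$ and $\Lambda=\Lambda(N)$, so that $M\le\Lambda\le eM$. Put
$$I=\{i:p_i\le M^{-2}\},\qquad H=\{i:p_i>M^{-2}\},\qquad a=\sum_{i\in I}p_i.$$

Apply (12) and Lemma 6 at a price attaining $L$. This gives
$$r_i/p_i\le L^++C\log(2/p_i)\ \text{ for all }i,\qquad R_H\le s\,(L^++O(\log M)).\tag{14}$$

Apply Lemma 5 with $t=1$, and put $\theta=G(z)$ and $d=1+\Lambda-z$. By Lemma 6, $1\le d\le C$. So $z=\Lambda-O(1)$ and $\theta+d=\Lambda+e^{-z}$. With $x=a+d/\theta$,
$$R_I\le e^{M^{-2}-a}(\theta a+d)=e^{M^{-2}}\theta e^{d/\theta}\,xe^{-x}=\big(\Lambda+O(1/M)\big)\,xe^{-x}.\tag{15}$$

*Case 1: $a\ge0.1$.* Here $\Pi_I\le e^{-0.1}$, so (13) and (14) give
$$M\le R^\star\le0.95M(1-\Pi_H)+\Pi_HR_I.$$
The right side is a convex combination of $0.95M$ and $R_I$. Therefore $R^\star\le R_I\le\Lambda/e+O(1/M)$.

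Substituting this bound back gives $1-\Pi_H=O(M^{-2})$, so $\sum_{i\in H}p_i=O(M^{-2})$. Since $R_I\ge\Lambda/e$, (15) also gives $xe^{1-x}\ge1-O(M^{-2})$, so $x=1+O(1/M)$. Thus the optimum is shared, and
$$\max_ip_i=O(M^{-2}),\qquad\sum_ip_i=1+O(1/M),\qquad\Pi=e^{-1}+O(1/M).\tag{16}$$

By (14), $r_i=o(M)$. Equation (9) then gives $\sigma(z_i)=(e+o(1))M\in[2M,3M]$. Theorem 1(a) gives $r_i/p_i\ge\sigma(z_i)$, so (14) yields $p_i\le2e^{-M/C}$.

*Case 2: $a<0.1$.* Here $R_I\le0.1\theta+d\le0.3M$, so
$$M\le R^\star\le s\,(L^++O(\log M))+0.3M(1-s).$$
Since $L^+\le M$, it follows that $s\to1$ and $L/M\to1$.

If all SUs of $H$ had $p_i\le\frac12$, then with $b=\sum_{i\in H}p_i$ we would have $s\le be^{1/2-b}\le e^{-1/2}$. So the optimum is leader-type, say with $p_1>\frac12$.

Let $\Pi'$ and $s'$ be the probabilities of zero and one transmission in $H\setminus\{1\}$. Then $s=p_1\Pi'+(1-p_1)s'\le p_1$. Hence $p_1\to1$, $\Pi'\to1$ and $s'\to0$. By (13) and (14), the network without SU 1 has sum-rate
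$$R'\le s'(M+O(\log M))+R_I\le0.4M.$$
Also $R^\star=\pi_1r_1+(1-p_1)R'$, so $r_1\ge M/2$.

Let $Z$ be the channel state at a price attaining $L$, so that $\mathsf EZ=L$. Checking $Z\ge L/2$ and $Z<L/2$ separately gives
$$\max\{G(Z),L/2\}\le Z-1+e^{-L/2}+(1+L/2-Z)^+.$$
The last term has mean $O(1/L)$, by the variance bound in Lemma 6. Therefore (7) gives
$$r_1+(1-p_1)L/2\le1+\mathsf E\max\{G(Z),L/2\}\le L+O(1/M).$$
Combining these relations,
$$M\le R^\star\le L+O(1/M)-(1-\pi_1)r_1-(1-p_1)(L/2-0.4M).$$
Thus $R^\star\le L+O(1/M)$, and both $1-\pi_1$ and $1-p_1$ are $O(M^{-2})$. Finally, $\sum_{i\ge2}p_i\le-\log\pi_1=O(M^{-2})$ and $\sum_{i\ge2}\pi_ir_i=(1-p_1)R'=O(1/M)$.

The two cases prove Theorem 3(a), (b), and Theorem 2 for $M\ge M_0$. If $0<M<M_0$, scale the budgets up until $M=M_0$. This bounds $R^\star$ by a constant, and enlarging $C$ completes Theorem 2. ∎

*Proof of Theorem 3(c):* A Lipschitz density satisfies $f(z)^2\le C(1-F(z))$. In a shared optimum, $1-F\le2e^{-M/C}$ on $[\min_iz_i,\infty)$. On this half-line, $\rho$ is therefore exponentially small in $M$, and $T=O(1)$ by Lemma 6.

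It follows that $\sigma$ increases there, so it stays in $[2M,3M]$ between the extreme thresholds. By (10), $\Psi'=1-o(1)>0$ on that interval. All thresholds have the same value of $\Psi$, so they coincide.

Given two symmetric optima, let each SU choose between them by a private fair coin. The resulting policy is feasible. Its sum-rate is $N(1-\bar p)^{N-1}\bar r$, where the bars denote averages over the two optima. By the arithmetic-geometric mean inequality, this is at least $R^\star$. The mixture is therefore optimum, and Theorem 1(a) makes it a function of the channel gains alone. So the two optima agree. ∎

## Appendix C. Throughput in DTPIL and DIL Networks

*Proof of Theorem 4:* We show that, with an error depending on the budgets only through $\bar Q/\bar P$,
$$\Lambda(N)=\log\bar P+\frac1{n_h}\log\frac{\log N}{\beta_h}+o(1).\tag{17}$$
For the price $(1/\bar P,0)$, (2) gives
$$q_\nu(u)=\log\bar P+\frac1{n_h}\log\frac{\log(1/u)}{\beta_h}+o(1)\qquad(u\downarrow0).$$
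Averaging over $(0,1/N)$ proves the upper bound in (17).

If $|\nu|=1$ and $g\le\bar Q/\bar P$, then $\lambda+\mu g\le1/\bar P$. Hence
$$\Pr\{Z_\nu>\log(\bar Px)\}\ge F_g(\bar Q/\bar P)\,(1-F_h(x)).$$
By (2), $q_\nu(1/N)$ is at least the right side of (17), uniformly in $\nu$. This proves the lower bound.

Theorem 2 now gives (4). By (17) and monotonicity, for large $\bar P$ the difference $\Lambda(N)-e\Lambda(1)$ is negative when $\log N\le(1-\epsilon)\ell_c$ and positive when $\log N\ge(1+\epsilon)\ell_c$. In both ranges it is bounded away from zero. Since $M\to\infty$, Theorem 3 determines the type. ∎

*Proof of Theorem 5:* The only price with $|\nu|=1$ gives $Z_\nu=\log(\bar Qh/g)$. By (2), $F_g(x)\le Cx^{\gamma_g}$ for all $x>0$. Dominated convergence gives
$$\Pr\{h/g>y\}=\mathsf EF_g(h/y)\sim Ay^{-\gamma_g},\qquad A=\eta_g\mathsf E[h^{\gamma_g}].$$
Thus, with errors independent of $\bar Q$,
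$$q_\nu(u)=\log\bar Q+\frac{\log(A/u)}{\gamma_g}+o(1),\qquad\Lambda(N)=\log\bar Q+\frac{\log(eAN)}{\gamma_g}+o(1).\tag{18}$$
Theorem 2 gives (5).

Now let $\bar Q$ be large, and write $R_N^\star$ to show the network size. Suppose that some optimum with $N$ SUs is shared. Then $\Lambda(N)\ge e\Lambda(1)-o(1)$, which forces $N\to\infty$ as $\bar Q\to\infty$.

Put $u=\epsilon/N$. Multiply all powers by $1-u$, and add an SU that transmits with power $\bar Q/g$ when $Z_\nu>q_\nu(u)$. This policy is feasible. The scaling costs at most $-\log(1-u)\le2u$ per successful transmission, so
$$R_{N+1}^\star\ge(1-u)(R_N^\star-2u)+\Pi uq_\nu(u)\ge R_N^\star+u\big[\Pi q_\nu(u)-R_N^\star-2\big].$$
By (16), (18) and Theorem 3(a), the bracket is at least $\Pi\gamma_g^{-1}\log(1/\epsilon)-O(1)$. A small fixed $\epsilon$ therefore gives $R_{N+1}^\star\ge R_N^\star+\epsilon/N$.

Suppose that an optimum with $N+1$ SUs were leader-type. By Theorem 3(b), one of its SUs would contribute at most $C/(MN)$. Deleting that SU would give $R_N^\star\ge R_{N+1}^\star-C/(MN)$, a contradiction for large $\bar Q$. So every optimum with $N+1$ SUs is shared.

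Let $N_c$ be the least $N\ge2$ with a shared optimum. It exists because $\Lambda(N)\to\infty$, and induction gives the stated types. Theorem 3 gives $\Lambda(N_c)\ge e\Lambda(1)-o(1)$ and $\Lambda(N_c-1)\le e\Lambda(1)+o(1)$. With (18) and $\Lambda(1)=\log\bar Q+\mathsf E\log(h/g)$, these yield (6). ∎

*Time-sharing:* Fix the budgets, and let $\nu$ attain $\Lambda(N)$. Consider a nonzero component of a time-shared policy that uses budgets $(P',Q')$, with $P'=\infty$ in DIL networks. Put $t=\lambda P'+\mu Q'$. The time average of $t$ is at most one.

Testing the price $\nu/t$ in (3) for this component gives
$$\Lambda'(N)\le\Lambda(N)+\log t\le\Lambda(N)+t-1,\qquad\Lambda'(1)\le\mathsf EZ_\nu+\log t\le O(1)+t/e.$$
For large $N$, its value of $M$ is thus at most $\widetilde M=(\Lambda(N)+t-1)/e$. Scale its budgets up until $M=\widetilde M$. Theorem 2 bounds its rate by $\widetilde M+O(1/\Lambda(N))$. Averaging over time gives at most $\Lambda(N)/e+o(1)$, so (4) and (5) are unchanged.

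## Appendix D. Proof of Theorem 6

The lower bound, with symmetric policies, is (11). For $|\nu|=1$ we have $Z_\nu\ge\log h-\log(1/\bar P+g/\bar Q)$. Hence $q_\nu(1/N)\to\infty$ uniformly in $\nu$, and $R^\star\to\infty$.

Fix $\delta>0$ and an optimum. Let $I=\{i:p_i\le\delta/R^\star\}$, let $H$ be its complement, and put $a=\sum_{i\in I}p_i$. Fix a price with $|\nu|=1$. For $i\in H$ and any $B>0$, (12) gives
$$r_i/p_i\le B+\frac{R^\star}\delta\,\mathsf E(Z_\nu-B)^++\log(1+R^\star/\delta).$$
For a large fixed $B$ and all large $N$, this is at most $R^\star/2$. By (13),
$$R^\star\le R_I\le e^{\delta/R^\star}e^{-a}\sum_{i\in I}r_i,\qquad\text{so}\qquad R^\star-\delta\le e^{-a}\sum_{i\in I}r_i.$$

If $a>1$, keep each transmission in $I$ independently with probability $1/a$. The last expression does not decrease, because $e^{-1}/a\ge e^{-a}$. So we may assume $0<a\le1$. Lemma 5 with $t=a$ gives
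$$\sum_{i\in I}r_i\le a[\Lambda(N/a)-\log a]+a^2e^{-z},$$
where $z\ge q_\nu(1/N)\to\infty$. Since $\delta$ is arbitrary, the formula follows.

A centralized scheduler has $\sum_ip_i\le1$, so Lemma 5 with $t=1$ gives $R^{\rm cen}\le\Lambda(N)+o(1)$. For a lower bound, take the policy of Lemma 4 with $k=N$ and a fixed $a>0$, and schedule the active SU of least index. For large $N$, this gives
$$R^{\rm cen}\ge(1-e^{-a})[\Lambda(N/a)-\log a].$$

Put $b_N(a)=a\Lambda(N/a)/\Lambda(N)$. By (3), for large $N$ this function is nonnegative, nondecreasing and concave on $(0,1]$, with $b_N(1)=1$. We have shown that
$$R^\star/\Lambda(N)=\sup_{0<a\le1}e^{-a}b_N(a)+o(1).$$

Suppose that $\Lambda(2N)/\Lambda(N)\to1$. By monotonicity, $\Lambda(N/a)/\Lambda(N)\to1$ for each fixed $a>0$. Then $b_N(a)\to a$ uniformly on $(0,1]$, so $R^\star\sim\Lambda(N)/e$. Taking $a$ large in the centralized lower bound gives $R^{\rm cen}\sim\Lambda(N)$. So $R^\star/R^{\rm cen}\to1/e$.

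Otherwise, for some $\epsilon>0$, we have $b_N(\frac12)\ge(1+\epsilon)/2$ along a subsequence. Concavity gives $b_N(a)\ge a+\epsilon(1-a)$ on $[\frac12,1]$. The function $e^{-a}[a+\epsilon(1-a)]$ equals $1/e$ at $a=1$ and has negative derivative there. Hence $\limsup R^\star/R^{\rm cen}>1/e$. ∎

## Appendix E. Proof of Proposition 1

(a) Let $h_0$ and $g$ be independent unit exponentials. Put $h=Bh_0$, where $B$ is independent of both, equals $1$ with probability $\frac13$, and equals $1/\bar Q$ otherwise. For each $\bar Q>1$, this fading is smooth and in class $\mathcal C$. Since
$$\log(1+hP)\le\mathbf 1\{B=1\}\log\bar Q+(\log(h_0/g))^++gP/\bar Q,$$
every feasible policy has $r_i\le\min\{p_i,\frac13\}\log\bar Q+O(1)$.

Lowering the probabilities to at most $\frac13$ only increases each $\pi_i$. If four probabilities are equal, the coefficient of $\log\bar Q$ in the sum-rate is therefore at most
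$$\max_{0\le p,q\le1/3}\big[p(1-q)^4+4(1-p)q(1-q)^3\big]=\max\Big\{\frac{27}{64},\frac{144}{343}\Big\}<\frac49.$$
Indeed, the expression is linear in $p$, and the two values occur at $(p,q)=(0,\frac14)$ and $(\frac13,\frac17)$.

Two SUs that transmit with power $\bar Q/g$ when $B=1$ are feasible and achieve at least $\frac49\log\bar Q$. This is strictly better for large $\bar Q$.

(b) Let $\bar P=\bar Q=1$, let $g$ be a unit exponential, and put $\epsilon_k=(\log k)^{-1/2}$. For $k\ge k_0$, with $k_0$ large, the intervals $\{u:|2^ku-1|\le2\epsilon_k\}$ are disjoint. Choose a continuously differentiable bijection $\chi$ of $(0,1]$ such that

- $\chi'>0$, and $\chi(u)=u$ outside these intervals;
- $\chi'(u)\ge2^k$ whenever $|2^k\chi(u)-1|\le\epsilon_k$ and $k\ge k_0$.

Set $1-F_h(x)=\chi(e^{-x})$. Then $1-F_h(x)\sim e^{-x}$ at infinity and $F_h(x)\sim x$ at zero, so the fading is in class $\mathcal C$.

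For any $\mathbf p$ with $\sum_i\pi_ip_i>0$, apply the proof of Lemma 1 with the power constraint alone. The resulting policy depends only on the direct gains, so its interference is exactly one. It therefore solves the problem with both constraints, and the minimizing price has $\mu=0$. On such prices, $Z_\nu$ is a translate of $\log h$, which has a positive continuous density. The proof of Lemma 2 thus applies.

Let $N=2^k$ be large, and suppose that an optimum is symmetric with probability $p$. By Theorem 3 and (17), $|Np-1|=O(1/\log k)\le\epsilon_k$. At its threshold $h=x$, the density of $Z_\nu$ is
$$xe^{-x}\chi'(e^{-x})\ge x(1-2\epsilon_k)\ge1.$$
Hence $\rho\ge1$ and $\Psi'<0$ at a threshold shared by all SUs. This contradicts Lemma 2. ∎

## References

[1] E. Nekouei, H. Inaltekin and S. Dey, "Power control and multiuser diversity for the distributed cognitive uplink," arXiv:1209.1426, 2012.

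[2] E. Nekouei, H. Inaltekin and S. Dey, "Distributed cognitive multiple access networks: Power control, scheduling and multiuser diversity," arXiv:1304.3865, 2013.

[3] R. Zhang, S. Cui and Y.-C. Liang, "On ergodic sum capacity of fading cognitive multiple-access and broadcast channels," *IEEE Trans. Inf. Theory*, vol. 55, no. 11, pp. 5161–5178, 2009.

[4] E. Nekouei, H. Inaltekin and S. Dey, "Multiuser diversity for the cognitive uplink with generalized fading and reduced primary's cooperation," arXiv:1209.1424, 2012.

[5] X. Qin and R. A. Berry, "Distributed approaches for exploiting multiuser diversity in wireless networks," *IEEE Trans. Inf. Theory*, vol. 52, no. 2, pp. 392–413, 2006.

[6] Y. Yu and G. B. Giannakis, "Opportunistic medium access for wireless networking adapted to decentralized CSI," *IEEE Trans. Wireless Commun.*, vol. 5, no. 6, 2006.

[7] I. Menache and N. Shimkin, "Noncooperative power control and transmission scheduling in wireless collision channels," in *Proc. ACM SIGMETRICS*, 2008.

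[8] R. Mathar and A. Žilinskas, "On channel access probabilities which maximize throughput of slotted ALOHA," *Informatica*, vol. 5, no. 3–4, pp. 364–372, 1994.

[9] T. Samarasinghe, H. Inaltekin and J. S. Evans, "Optimal selective feedback policies for opportunistic beamforming," arXiv:1107.4822, 2011.

[10] S. Sanjari, N. Saldi, S. Gezici and S. Yüksel, "Decentralized detection with many sensors: Optimality of exchangeable and identical encoding policies," arXiv:2509.21724, 2025.

[11] J. M. Danskin, "The theory of max-min, with applications," *SIAM J. Appl. Math.*, vol. 14, no. 4, pp. 641–664, 1966.

[12] I. A. Ibragimov, "On the composition of unimodal distributions," *Theory Probab. Appl.*, vol. 1, no. 2, pp. 255–260, 1956.
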